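\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}

\title{Moment-based bounds and the optimal threshold gap in secret sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how close the privacy and reconstruction thresholds of a perfect secret sharing scheme can be when the shares are small. For $n$ parties and $q$-ary shares, the best general lower bound on this gap was $(n+2)/(2q-1)$, while a simple scheme attains $\lceil n/q\rceil$. We prove that the gap is at least $(n-1)/q$ for every fixed $q$ and all large $n$, so the simple scheme is exactly optimal unless $n\equiv1\pmod q$. For binary shares the bound $(n-1)/2$ holds for every $n$, and it is attained by the Hadamard, Nordstrom--Robinson and Golay codes. For unequal alphabets the optimal gap is $(1+o(1))\sum_j1/q_j$ as this sum grows. All bounds apply to nonlinear schemes and to one-bit secrets. They come from moment constraints on the part of the spectrum that involves the secret, adapted from the recent linear programming bound of Li, Wei and Xiong for locally recoverable codes.
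\end{abstract}

\section{Introduction}

A $(t,r)$-ramp scheme distributes a secret among $n$ parties so that any $t$ shares carry no information about it and any $r$ shares determine it~\cite{BM84}. The difference $g=r-t$ is the \emph{threshold gap}. Shamir's scheme~\cite{Sha79} has $g=1$, but its share alphabet grows with $n$. A larger gap allows shares of constant size, which is what secure computation over small fields requires~\cite{CC06,CCGHV07}. Replication and additive sharing achieve $g=1$ with one-bit shares when $t=0$ or $r=n$, so one assumes $1\le t<r\le n-1$. The basic question is then how small $g$ can be when every share takes at most $q$ values. We write $g^*(n,q)$ for the minimum.

The known general lower bounds are
\begin{equation}\label{eq:baseline}
g\ge\frac{n-t+1}{q},\qquad g\ge\frac{r+1}{q}.
\end{equation}
The first is due to Cascudo, Cramer and Xing~\cite{CCX13}, extending an unpublished argument of Kilian and Nisan. The second is due to Bogdanov, Guo and Komargodski~\cite{BGK20}. Adding them, and comparing with an elementary scheme with $t=1$, gives
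\begin{equation}\label{eq:old}
\frac{n+2}{2q-1}\le g^*(n,q)\le\Big\lceil\frac nq\Big\rceil .
\end{equation}
For binary shares this leaves the range from $n/3$ to $n/2$. More is known for $\F_q$-linear schemes whose secret consists of $\ell$ field elements. For these, Cascudo, Gundersen and Ruano~\cite{CGR19} proved
\begin{equation}\label{eq:cgr}
g\ge\frac{q^k-1}{q^{k+1}-1}(n+2)+\frac{q^{k+1}-q^k}{q^{k+1}-1}(\ell-2k),\qquad 0\le k<\ell,
\end{equation}
where the best coefficient of $n$ approaches $1/q$ as $\ell\to\infty$. If privacy and reconstruction are only statistical, binary shares allow an arbitrarily small relative gap~\cite{LCGSW19}. We consider perfect schemes throughout.

Three obstacles stand in the way of closing~\eqref{eq:old}. First, the bounds~\eqref{eq:baseline} use only a first moment, and each loses a factor of about two when $t\approx n-r$. Second, the proof of~\eqref{eq:cgr} needs linearity and a secret longer than a share, and it gives nothing for $\ell=1$. Third, two sharings of the same secret may be arbitrarily close. A scheme is therefore not a code with large minimum distance, and neither the Delsarte and MRRW bounds~\cite{Del73,MRRW77} nor their recent improvements (see~\cite{Barg26}) apply to it.

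\smallskip
\noindent\textbf{Our contribution.}
We start from an idea of Li, Wei and Xiong~\cite{LWX26}. For a possibly nonlinear locally recoverable code, they isolate the part of the local spectrum that involves the recovered coordinate, and show that local distance $\delta$ fixes its factorial moments through order $\delta-2$. We take the secret as the recovered coordinate. The moment identities then become inequalities, but these hold for every scheme and have the sign that a linear programming (LP) argument needs. With $m=\min\{t,n-r\}$, we obtain the following.
\begin{itemize}
\item For each $q$ and all large $n$, $\lceil(n-1)/q\rceil\le g^*(n,q)\le\lceil n/q\rceil$ (Theorem~\ref{thm:exact}). This is an equality unless $n\equiv1\pmod q$.
\item Every binary scheme has $g\ge(n-1)/2$, and equality is attained for infinitely many $n$ (Theorem~\ref{thm:binary}).
\item For alphabets of sizes $q_1,\dots,q_n$ and $\lambda=\sum_j1/q_j$, the optimal gap is $\lambda+O(\sqrt{\lambda\log\lambda})$ (Theorem~\ref{thm:kraft}).
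\item When $m\ge2n/q$ and $n/q\to\infty$, the stronger of the bounds~\eqref{eq:baseline} improves by a factor $2-o(1)$. For small $m$, the excess of the optimal gap over $n/q$ has order $\sqrt{mn}$, up to a factor $\sqrt{\log(n/m)}$ (Theorems~\ref{thm:curve} and~\ref{thm:second}).
\end{itemize}
The polynomial that we use as an LP certificate is classical. It is the polynomial of~\cite{MRRW77}, in the eigenvector form of~\cite{BN06,NS09}, used with restricted degree as in Tiet\"av\"ainen's bound on the covering radius~\cite{Tie90}. To our knowledge, the higher moment inequalities for arbitrary schemes and the results listed above are new.

Section~\ref{sec:prel} gives definitions and constructions. Section~\ref{sec:moments} proves the moment constraints, and Section~\ref{sec:lp} turns them into LP bounds. Section~\ref{sec:gap} determines the optimal gap. Section~\ref{sec:comparison} compares the results with earlier bounds, and Section~\ref{sec:conclusion} lists what remains open.

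\section{Preliminaries}\label{sec:prel}

Party $j\in[n]=\{1,\dots,n\}$ receives a share in $\Z_{q_j}$, where $q_j\ge2$ is any integer. The group structure is only a labelling of the alphabet. Put
\[
p_j\triangleq1/q_j,\qquad \lambda\triangleq\sum_{j=1}^np_j,\qquad G_J\triangleq\prod_{j\in J}\Z_{q_j}\quad(J\subseteq[n]).
\]
For $x\in G_J$, let $Z(x)$ be the number of zero coordinates of $x$, and let $\wt(x)=|J|-Z(x)$.

\subsection{Ramp schemes and baseline constructions}

\begin{definition}
Let $1\le t<r\le n-1$. A \emph{$(t,r)$-scheme} is a pair $(P_0,P_1)$ of probability distributions on $G_{[n]}$ such that
\begin{enumerate}
\item[(i)] $P_0$ and $P_1$ have the same marginal on every set of at most $t$ coordinates;
\item[(ii)] any $x\in\supp P_0$ and $y\in\supp P_1$ agree in at most $r-1$ coordinates.
\end{enumerate}
We write $g\triangleq r-t$ and $m\triangleq\min\{t,n-r\}$.
\end{definition}

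Here $P_b$ is the law of the shares when the secret is $b$. A scheme with a larger secret space restricts to two of its secrets, so our lower bounds apply to it as well. Since $n=g+t+(n-r)$, we have
\begin{equation}\label{eq:budget}
g+2m\le n,\qquad\text{equivalently}\qquad g+m\le\frac{n+g}{2}.
\end{equation}

The next construction follows the known link between prefix codes and schemes with $t=1$~\cite{KNY16}.

\begin{proposition}\label{prop:construction}
If all $q_j=q$ and $n\ge4$, there is a scheme with $g=\lceil n/q\rceil$. For arbitrary $q_j$ with $\lambda\ge1$ and $n\ge30$, there is a scheme with $g\le\lambda+3\sqrt\lambda+1$.
\end{proposition}

\begin{proof}
Consider first a class of parties whose alphabet sizes are $a2^{k_j}$ for a common $a$, and let $\lambda_a$ be the sum of their reciprocals. Let $K=\max k_j$ and $H=\Z_a\times\Z_2^K$, and let $\pi_k:H\to\Z_a\times\Z_2^k$ be the projection. In lexicographic order, the fibers of $\pi_k$ are consecutive intervals of length $2^{K-k}$.

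Take the parties in order of increasing $k_j$, and give each the next fiber $\pi_{k_j}^{-1}(c_j)$, moving cyclically through $H$. This is possible because all earlier lengths are multiples of $2^{K-k_j}$. Every point of $H$ lies in at most $\lceil\lambda_a\rceil$ of the chosen fibers.

To share a bit $b$, draw $W\in H$ uniformly and give $\pi_{k_j}(W)+bc_j$ to party $j$. Each share is uniform. Sharings $(W,0)$ and $(W',1)$ agree at $j$ exactly when $\pi_{k_j}(W-W')=c_j$, so they agree in at most $\lceil\lambda_a\rceil$ places. Treating several classes independently gives $t=1$ and $g=\sum_a\lceil\lambda_a\rceil$. The first claim is the case of a single class with $K=0$.

For the second, let $A=\lceil\sqrt\lambda\rceil$. Keep each $q_j<2A$, with $a=q_j$. Round each other $q_j$ down to a number $a2^k$ with $A\le a<2A$ and $q_j<(a+1)2^k$. This multiplies $1/q_j$ by at most $1+1/A$ and leaves at most $2A-1$ classes. Hence $g\le\lambda+\lambda/A+2A-1\le\lambda+3\sqrt\lambda+1$. As $\lambda\le n/2$, the assumptions on $n$ ensure $r=g+1\le n-1$ in both cases.
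\end{proof}

We also use Massey's construction~\cite{Mas93}. Let $D\subseteq\Z_q^{n+1}$ have minimum distance $d$ and \emph{strength} $t+1$, meaning that any $t+1$ coordinates of a uniform codeword are jointly uniform. Choose a uniform codeword whose first coordinate is the secret, and distribute the other coordinates. This is a $(t,n-d+2)$-scheme.

\subsection{Characters and the zero-count operator}

For $v,x\in G_J$, let $\chi_v(x)=\exp(2\pi\mathrm{i}\sum_jv_jx_j/q_j)=\chi_x(v)$. A function has \emph{degree at most $e$} if it is a linear combination of characters $\chi_v$ with $\wt(v)\le e$. Inner products and $\E$ refer to the uniform measure unless stated otherwise. If $\epsilon_j$ is the $j$th unit vector, then
\begin{equation}\label{eq:Z}
Z\chi_v=\sum_{j\in J}p_j\sum_{a\in\Z_{q_j}}\chi_{v+a\epsilon_j}.
\end{equation}
Thus multiplication by $Z$ has a symmetric nonnegative matrix in the character basis, and it raises the degree by at most one. Define
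\[
\Lambda_e(J)\triangleq\max\Big\{\frac{\E[Z|f|^2]}{\E|f|^2}: f\ne0\text{ has degree at most }e\text{ on }G_J\Big\}.
\]
In particular, $\Lambda_0(J)=\sum_{j\in J}p_j$. The functions
\[
\varphi_j(x)\triangleq\frac{\mathbf 1_{\{x_j=0\}}-p_j}{\sqrt{p_j(1-p_j)}},\qquad \varphi_S\triangleq\prod_{j\in S}\varphi_j
\]
give an orthonormal family $(\varphi_S)_{S\subseteq J}$, and $\varphi_S$ has degree $|S|$.

Suppose that all $p_j=p$ and $|J|=N$. We then write $\Lambda_e(N)$ for $\Lambda_e(J)$. The functions $\psi_i=\binom Ni^{-1/2}\sum_{|S|=i}\varphi_S$ are orthonormal. From $\varphi_j^2=1+(1-2p)\varphi_j/\sqrt{p(1-p)}$ one finds that $Z$ is tridiagonal on them, with
\begin{equation}\label{eq:jacobi}
\langle\psi_i,Z\psi_i\rangle=pN+(1-2p)i,\qquad
\langle\psi_{i-1},Z\psi_i\rangle=\sqrt{p(1-p)\,i(N-i+1)}.
\end{equation}
So $\Lambda_e(N)$ is at least the largest eigenvalue of any principal submatrix of~\eqref{eq:jacobi} with indices in $\{0,\dots,e\}$.

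\section{General moment constraints}\label{sec:moments}

\subsection{The linear case}

Binary linear schemes show what can be expected. Let $C_0\subset C_1\subseteq\F_2^n$ be linear codes with $|C_1|=2|C_0|$, and let $P_0$ and $P_1$ be uniform on $C_0$ and $C_1\setminus C_0$. The dual words that involve the secret form the coset $U=C_0^\perp\setminus C_1^\perp$. Privacy says that they all have weight greater than $t$. Moreover,
\[
\frac1{|U|}\sum_{v\in U}\chi_z(v)=\mathbf 1_{C_0}(z)-\mathbf 1_{C_1\setminus C_0}(z).
\]
If $C_1$ has minimum distance greater than $u$, this vanishes for $1\le\wt(z)\le u$. The first $u$ factorial moments of the weight on $U$ are then binomial, as in~\cite{LWX26}.

Reconstruction, however, excludes low-weight words only from $C_1\setminus C_0$. The words of $C_0$ may have any weight, and they destroy the identity. What survives is that the sum is nonnegative for $\wt(z)\le n-r$. We show next that this property does not depend on linearity.

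\subsection{The general case}

\begin{definition}
A probability distribution $\nu$ on $G_J$ has \emph{nonnegative moments through order $u$} if $\sum_x\nu(x)\chi_z(x)$ is real and nonnegative whenever $\wt(z)\le u$.
\end{definition}

For equal alphabets this implies $\E_\nu\binom Zi\ge\binom{|J|}iq^{-i}$ for $i\le u$, because $\mathbf 1_{\{x_S=0\}}=q^{-|S|}\sum_{\supp(z)\subseteq S}\chi_z(x)$. It is thus a one-sided form of the factorial moment identities.

\begin{theorem}\label{thm:moments}
Consider a $(t,r)$-scheme. Let $1\le u\le m$, and let $J\subseteq[n]$ have size $n-m+u$. There is a distribution $\nu$ on $G_J$ that has nonnegative moments through order $u$ and is supported on $\{x:Z(x)\le g+u-1\}$.
\end{theorem}

\begin{proof}
Suppose first that $m=n-r$, so that $|J|=r+u$. Let $Q_b$ be the marginal of $P_b$ on $J$, and put
\[
F=Q_0-Q_1,\qquad \widehat F(v)=\sum_xF(x)\overline{\chi_v(x)}.
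\]
If $\wt(z)\le u$, then $x$ and $x+z$ agree in at least $r$ coordinates, so $Q_b(x+z)Q_{1-b}(x)=0$. Therefore
\[
\sum_v|\widehat F(v)|^2\chi_z(v)=|G_J|\sum_xF(x+z)F(x)=|G_J|\sum_{b\in\{0,1\}}\sum_xQ_b(x+z)Q_b(x)\ge0.
\]
For $z=0$ the right side is positive, so we may take $\nu(v)$ proportional to $|\widehat F(v)|^2$. Privacy gives $\widehat F(v)=0$ for $\wt(v)\le t$. On the support of $\nu$ we thus have $Z(v)\le|J|-t-1=g+u-1$.

Now suppose that $m=t$. The set $I=[n]\setminus J$ has size $t-u$. Fix a value of the shares on $I$ that has positive probability, which is the same under both secrets. Let $Q_b$ be the conditional law on $J$ given this value and the secret $b$. By privacy, $Q_0$ and $Q_1$ have equal marginals on every $u$ coordinates.

Draw $X\sim Q_0$ and $Y\sim Q_1$ independently, and let $\nu$ be the law of $X-Y$. For $\wt(z)\le u$,
\[
\E\,\chi_z(X-Y)=\E\,\chi_z(X)\cdot\overline{\E\,\chi_z(Y)}=|\E\,\chi_z(X)|^2\ge0.
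\]
The two underlying sharings already agree on $I$. Hence $Z(X-Y)\le r-1-(t-u)=g+u-1$.
\end{proof}

\begin{remark}
In the first case, regard the secret and the shares in $J$ as a local code. Words with different secrets are at distance at least $\delta=u+2$, and $|\widehat F|^2$ is the part of the spectrum in which the character is nontrivial on the secret. This is the quantity studied in~\cite{LWX26}, with the same order $\delta-2$. The second case replaces the passage to the dual scheme, which is not available without linearity.
\end{remark}

\section{The LP bounds}\label{sec:lp}

\subsection{The linear program}

Theorem~\ref{thm:moments} asserts that a linear program in the variables $\nu(x)$ is feasible. The following dual certificate restricts its parameters.

\begin{lemma}\label{lem:certificate}
If $\nu$ has nonnegative moments through order $2e+1$ on $G_J$, then some $x\in\supp\nu$ has $Z(x)\ge\Lambda_e(J)$.
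\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_e(J)$. It is the largest eigenvalue of the matrix~\eqref{eq:Z} restricted to characters of weight at most $e$. By the Perron--Frobenius theorem, it has an eigenvector $f\ne0$ with nonnegative coefficients. The coefficients of $(Z-\Lambda)f$ vanish outside weight $e+1$, and they are nonnegative at that weight. The coefficients of $\overline f$ are also nonnegative. So for $\varepsilon>0$, the function
\[
H=(Z-\Lambda+\varepsilon)|f|^2=\big((Z-\Lambda)f\big)\overline f+\varepsilon f\overline f
\]
has degree at most $2e+1$, nonnegative coefficients and a positive constant coefficient. It follows that $\sum_x\nu(x)H(x)>0$. Hence $Z(x)>\Lambda-\varepsilon$ for some $x\in\supp\nu$. Let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:lp}
For every $(t,r)$-scheme, every $I\subseteq[n]$ and every integer $e\ge0$ with $|I|+2e+1\le m$,
\[
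g+m-1\ge|I|+\Lambda_e([n]\setminus I).
\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:moments} with $J=[n]\setminus I$ and $u=m-|I|\ge2e+1$, and then apply Lemma~\ref{lem:certificate}.
\end{proof}

\subsection{Product test functions}

In Theorem~\ref{thm:lp}, the parameter $m$ acts as a budget. Removing a party costs one unit, and raising the degree costs two. We now divide this budget among the parties. For $0<p\le1/2$ and $0\le s\le p$, let
\[
\zeta(p,s)\triangleq\Big(\sqrt{p(1-s)}+\sqrt{(1-p)s}\Big)^2=p+(1-2p)s+2\sqrt{p(1-p)s(1-s)}.
\]
For $0\le c\le1$, let
\[
V(p,c)\triangleq\begin{cases}\zeta(p,c/2),&c\le2p,\\ 1-(1-2p)(1-c),&c\ge2p.\end{cases}
\]

\begin{lemma}\label{lem:V}
Let $p=1/q$ for an integer $q\ge2$. The function $V(p,\cdot)$ is concave and nondecreasing, $V(p,0)=p$, and
\[
V\Big(p,\frac{1-p}2\Big)>\frac{1+p}2.
\]
\end{lemma}

\begin{proof}
The first branch is concave. At $c=2p$ both branches have value $4p(1-p)$ and slope $1-2p\ge0$. This proves concavity and monotonicity.

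For $q\ge5$, the point $(1-p)/2$ lies on the second branch, where the value is $(1+p+2p^2)/2$. For $q=2,3,4$, the values are $(4+\sqrt7)/8$, $(7+2\sqrt{10})/18$ and $(3+\sqrt{13})^2/64$. These exceed $3/4$, $2/3$ and $5/8$, respectively.
\end{proof}

\begin{lemma}\label{lem:product}
Let $0\le s_j\le p_j$ for $j\in J$, and put $z=\sum_{j\in J}\zeta(p_j,s_j)$. Let $\eta$ be the probability that a sum of independent Bernoulli variables with means $s_j$ exceeds $e$. Then
\[
\Lambda_e(J)\ge z(1-\eta)-2\sqrt z.
\]
\end{lemma}

\begin{proof}
Let $\psi=\prod_{j\in J}(\sqrt{1-s_j}+\sqrt{s_j}\,\varphi_j)$, a unit vector. Under the density $\psi^2$, the events $\{x_j=0\}$ are independent with probabilities $\zeta(p_j,s_j)$. Thus $\langle\psi,Z\psi\rangle=z$ and $\|(Z-z)\psi\|^2\le z$.

Expand $\psi$ in the functions $\varphi_S$, and let $f$ be the part with $|S|\le e$. Then $\langle f,\psi\rangle=\|f\|^2=1-\eta$, and so
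\[
\langle f,Z\psi\rangle\ge z\|f\|^2-\sqrt z\,\|f\|.
\]
If $\sqrt z\,\|f\|<1$, the claimed bound is at most zero and there is nothing to prove. Otherwise we use $Z\ge0$ and the Cauchy--Schwarz inequality $\langle f,Z\psi\rangle^2\le\langle f,Zf\rangle\,z$. This gives
\[
\Lambda_e(J)\ge\frac{\langle f,Zf\rangle}{\|f\|^2}\ge\big(\sqrt z\,\|f\|-1\big)^2\ge z(1-\eta)-2\sqrt z.\qedhere
\]
\end{proof}

For $\lambda\ge1$, set $w\triangleq\sqrt{2\lambda\ln\lambda}$ and $\Delta\triangleq2w+3$.

\begin{proposition}\label{prop:budget}
Suppose $\lambda\ge1$, and let $c_1,\dots,c_n\in[0,1]$ satisfy $\sum_jc_j\le m-\Delta$. Then
\[
g+m\ge\sum_{j=1}^nV(p_j,c_j)-8\sqrt\lambda.
\]
\end{proposition}

\begin{proof}
If $c_j\le2p_j$, put $s_j=c_j/2$. If $c_j>2p_j$, put $s_j=p_j$ and write
\[
c_j=\theta_j+(1-\theta_j)\,2s_j,\qquad V(p_j,c_j)=\theta_j+(1-\theta_j)\,\zeta(p_j,s_j),\qquad\theta_j\in[0,1].
\]
Vary the $\theta_j$ in $[0,1]$ so as to maximize $\sum_jV(p_j,c_j)$ without increasing $\sum_jc_j$. Both sums are affine in the $\theta_j$, so there is an optimal vertex with at most one fractional coordinate. Round that coordinate down to zero, and let $I=\{j:\theta_j=1\}$. With $S=\sum_{j\notin I}s_j$ and $z=\sum_{j\notin I}\zeta(p_j,s_j)$, we obtain, in terms of the original $c_j$,
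\[
|I|+2S\le m-\Delta,\qquad |I|+z\ge\sum_jV(p_j,c_j)-1.
\]
Since $s_j\le p_j$, we also have $S\le\lambda$ and $z\le4\lambda$.

Take $e=\lceil S+w\rceil$, so that $|I|+2e+1\le m$. Since $w/3\le\lambda$, Bernstein's inequality gives
\[
\eta\le\exp\Big(-\frac{w^2}{2(S+w/3)}\Big)\le\lambda^{-1/2}.
\]
Lemma~\ref{lem:product} now yields $\Lambda_e([n]\setminus I)\ge z-8\sqrt\lambda$. The claim follows from Theorem~\ref{thm:lp}.
\end{proof}

\section{The optimal threshold gap}\label{sec:gap}

\subsection{Arbitrary alphabets}

\begin{theorem}\label{thm:kraft}
If $\lambda\ge1$, every scheme satisfies
\[
g\ge\lambda-3\sqrt{\lambda\ln\lambda}-16\sqrt\lambda.
\]
If also $n\ge30$, some scheme has $g\le\lambda+3\sqrt\lambda+1$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:construction}. For the lower bound, suppose first that $m<\Delta$. Theorem~\ref{thm:lp} with $|I|=m-1$ and $e=0$ gives $g\ge\lambda-(m-1)/2\ge\lambda-w-1$, which suffices.

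Otherwise, let $B=\min\{m-\Delta,(n-\lambda)/2\}$ and $c_j=B(1-p_j)/(n-\lambda)$. Then $\sum_jc_j=B$ and $c_j\le(1-p_j)/2$. By Lemma~\ref{lem:V}, the concave function $V(p_j,c)-c$ is at least $p_j$ at both ends of the interval $[0,(1-p_j)/2]$. Hence $V(p_j,c_j)\ge p_j+c_j$, and Proposition~\ref{prop:budget} gives
\[
g+m\ge\lambda+B-8\sqrt\lambda.
\]
If $B=m-\Delta$, then $g\ge\lambda-2w-3-8\sqrt\lambda$. If $B=(n-\lambda)/2$, then~\eqref{eq:budget} gives
\[
\frac{n+g}2\ge\frac{n+\lambda}2-8\sqrt\lambda,
\]
so $g\ge\lambda-16\sqrt\lambda$. Both imply the stated bound.
\end{proof}

\begin{remark}
Theorem~\ref{thm:kraft} is a Kraft-type inequality: shares of $\ell_j$ bits permit a large gap $g$ essentially when $\sum_j2^{-\ell_j}\le g$. By the inequality of arithmetic and geometric means, the average share length is at least $\log_2(n/\lambda)\ge\log_2(n/g)-o(1)$ as $g\to\infty$. Proposition~\ref{prop:construction} attains this up to $o(1)$ when also $n/g\to\infty$. The bound~\eqref{eq:old} falls short by one bit.
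\end{remark}

\subsection{Equal alphabets}

From now on all $q_j=q$, and $V(c)$ stands for $V(1/q,c)$. We first bound the gap in terms of $m$.

\begin{theorem}\label{thm:curve}
As $n/q\to\infty$, uniformly over all schemes,
\[
g\ge nV(m/n)-m-o(n/q).
\]
In particular, if $m\ge2n/q$, then $g\ge(2-o(1))\max\{r,n-t\}/q$.
\end{theorem}

\begin{proof}
Here $\lambda=n/q$ and $\Delta=o(\lambda)$. For large $\lambda$, the formula for $\zeta$ gives
\[
n\big(V(\Delta/n)-V(0)\big)\le\Delta/2+\sqrt{2\lambda\Delta}=o(\lambda).
\]
If $m<\Delta$, then $nV(m/n)\le\lambda+o(\lambda)$, while Theorem~\ref{thm:lp} with $I=\varnothing$ and $e=0$ gives $g+m\ge\lambda$.

If $m\ge\Delta$, apply Proposition~\ref{prop:budget} with all $c_j=(m-\Delta)/n$. By concavity, $V(m/n)-V((m-\Delta)/n)\le V(\Delta/n)-V(0)$, so the loss is again $o(\lambda)$.

Finally, for $m\ge2n/q$ we have $nV(m/n)-m=2(n-m)/q$, and $n-m=\max\{r,n-t\}$.
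\end{proof}

For small $m$, the exact matrix~\eqref{eq:jacobi} gives the order of the second term.

\begin{theorem}\label{thm:second}
Every scheme with $3\le m\le n/(64q)$ satisfies
\[
g\ge\frac nq+\frac18\sqrt{\frac{mn}q}.
\]
Conversely, for every prime power $q$ there is $\alpha_q>0$ such that, whenever $3\le m\le\alpha_qn$, some scheme with this value of $m$ has $g\le n/q+O_q\big(\sqrt{mn\log(n/m)}\big)$.
\end{theorem}

\begin{proof}
Let $e=\lfloor(m-1)/2\rfloor$, so that $e\ge m/4$ and $n-e+1\ge n/2$. Testing with $\psi_{e-1}+\psi_e$ in~\eqref{eq:jacobi} gives
\[
\Lambda_e(n)\ge\frac nq+\sqrt{\frac1q\Big(1-\frac1q\Big)e(n-e+1)}\ge\frac nq+\frac14\sqrt{\frac{mn}q}.
\]
Theorem~\ref{thm:lp} gives $g\ge\Lambda_e(n)-m$, and $m\le\frac18\sqrt{mn/q}$ by assumption.

The converse is the usual random coding argument~\cite{CCGHV07}. Let $k$ be the least integer with $q^k\ge4\sum_{i\le m+1}\binom{n+1}i(q-1)^i$, so $k=O_q(m\log(n/m))$. Choose a uniformly random $k\times(n+1)$ generator matrix over $\F_q$. With probability at least $3/4$, any $m+1$ columns are independent. By Hoeffding's inequality and a union bound, with probability at least $1-q^{-k}\ge1/2$ every nonzero message produces at most $n/q+\sqrt{nk\ln q}$ zeros in the last $n$ coordinates. Massey's construction then has $t=m$ and $r\le n/q+\sqrt{nk\ln q}+1$. The latter is at most $n-m$ if $\alpha_q$ is small enough.
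\end{proof}

Together, the last two theorems show that for large $n$ only $m\le2$ can compete with the elementary scheme.

\begin{theorem}\label{thm:exact}
For every $q\ge2$ there is $n_0(q)$ such that, for all $n\ge n_0(q)$,
\[
\Big\lceil\frac{n-1}q\Big\rceil\le g^*(n,q)\le\Big\lceil\frac nq\Big\rceil.
\]
In particular, $g^*(n,q)=\lceil n/q\rceil$ if $n\not\equiv1\pmod q$.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:construction}. If $m\le2$, Theorem~\ref{thm:lp} with $|I|=m-1$ and $e=0$ gives $g\ge(n-1)/q$. If $3\le m\le n/(64q)$, Theorem~\ref{thm:second} gives $g>n/q$.

For the remaining cases, put $\mu_0=(1-1/q)/2$ and $\gamma=V(\mu_0)-\mu_0-1/q$. By Lemma~\ref{lem:V}, $\gamma>0$ and $V(\mu)-\mu\ge1/q+\gamma\mu/\mu_0$ on $[0,\mu_0]$. If $n/(64q)<m\le\mu_0n$, Theorem~\ref{thm:curve} therefore gives
\[
g\ge\frac nq+\frac{\gamma m}{\mu_0}-o(n).
\]
If $m>\mu_0n$, then~\eqref{eq:budget}, Theorem~\ref{thm:curve} and the monotonicity of $V$ give
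\[
\frac{n+g}2\ge g+m\ge nV(\mu_0)-o(n)=\frac{n+n/q}2+\gamma n-o(n).
\]
In both cases $g>n/q$ for large $n$.
\end{proof}

\subsection{Binary shares}

For $q=2$, no assumption on $n$ is needed.

\begin{theorem}\label{thm:binary}
Every scheme with binary shares satisfies $g\ge(n-1)/2$. Equality requires $m=2$ or $n\in\{15,17,23\}$.
\end{theorem}

\begin{proof}
Write $m=2e+1+\iota$ with $\iota\in\{0,1\}$. Put $N=n-\iota$ and $\xi_e(N)=2\Lambda_e(N)-N$. Theorem~\ref{thm:lp} with $|I|=\iota$ gives
\begin{equation}\label{eq:bin1}
2g\ge N+\xi_e(N)-4e.
\end{equation}
By~\eqref{eq:budget} we have $g\le N-4e-2-\iota$. Substituting this in~\eqref{eq:bin1} gives
\begin{equation}\label{eq:bin2}
N-\xi_e(N)\ge4e+4+2\iota.
\end{equation}

We need two monotonicity properties. A test function that ignores the last coordinate shows $\Lambda_e(N+1)\ge\Lambda_e(N)+1/2$. Fixing the last coordinate of an arbitrary test function shows $\Lambda_e(N+1)\le\Lambda_e(N)+1$. So both $\xi_e(N)$ and $N-\xi_e(N)$ are nondecreasing in $N$. By~\eqref{eq:jacobi}, the matrix of $2Z-N$ on the $\psi_i$ has zero diagonal and off-diagonal entries $\sqrt{\beta_i}$, where $\beta_i=i(N-i+1)$.

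\emph{Case $e=0$.} Here $\xi_0=0$. So~\eqref{eq:bin1} gives $2g\ge n$ for $m=1$ and $2g\ge n-1$ for $m=2$.

\emph{Case $e\in\{1,2\}$.} The matrix gives $\xi_1(N)\ge\sqrt N$ and $\xi_2(N)\ge\sqrt{3N-2}$. We have
\[
11-\sqrt{11}<8,\qquad13-\sqrt{13}<10,\qquad19-\sqrt{55}<12,\qquad21-\sqrt{61}<14.
\]
Thus~\eqref{eq:bin2} forces $N\ge12,14,20,22$ for $m=3,4,5,6$, respectively. In each case $\xi_e(N)>4e-1$, and~\eqref{eq:bin1} gives $2g\ge N$ by integrality.

For $m=3,5$ this says $2g\ge n$. For $m=4,6$ it says $2g\ge n-1$, and equality requires that $N$ be even and $\xi_e(N)\le4e$. This leaves $N\in\{14,16\}$ for $m=4$ and $N=22$ for $m=6$.

\emph{Case $e\ge3$.} Evaluate the matrix at length $8e+4$. The principal submatrix with indices $e-3,\dots,e$ has characteristic polynomial
\[
y^4-(\beta_{e-2}+\beta_{e-1}+\beta_e)y^2+\beta_{e-2}\beta_e,
\]
where $\beta_{e-2}=(e-2)(7e+7)$, $\beta_{e-1}=(e-1)(7e+6)$ and $\beta_e=e(7e+5)$. Its value at $y=4e$ is
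\[
-e\,(31e^3-34e^2-187e+70).
\]
The cubic equals $40$ at $e=3$ and increases from there, so this value is negative. Hence $\xi_e(8e+4)>4e$. By monotonicity, \eqref{eq:bin2} forces $N>8e+4$, and then $\xi_e(N)>4e$. Now~\eqref{eq:bin1} gives $2g\ge N+1\ge n$.
\end{proof}

\begin{corollary}
For every even $n\ge4$, $g^*(n,2)=n/2$. If $n\ge7$ and a Hadamard matrix of order $n+1$ exists, then $g^*(n,2)=(n-1)/2$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:binary} and Proposition~\ref{prop:construction}. For the second, the rows of a Hadamard matrix and their negatives form a code with distance $(n+1)/2$ and strength $3$. Massey's construction gives $t=2$ and $r=(n+3)/2$.
\end{proof}

The exceptional lengths $15$ and $23$ do occur with $m>2$. The Nordstrom--Robinson code has length $16$, distance $6$ and strength $5$. The extended Golay code has length $24$, distance $8$ and strength $7$~\cite{MS77}. They give $(n,t,r)=(15,4,11)$ and $(23,6,17)$.

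\section{Comparison with prior bounds}\label{sec:comparison}

The earlier general bounds form the lowest level of Theorem~\ref{thm:lp}. Taking $e=0$ and $|I|=m-1$ gives $g\ge(n-m+1)/q$, which is the stronger of the two inequalities in~\eqref{eq:baseline}. All improvements therefore come from moments of higher order.

Table~\ref{tab:finite} lists binary cases in which these moments give the exact optimum for a prescribed privacy threshold. The new bound is~\eqref{eq:bin1} with $m=t$. A scheme with $m<t$ has $r>n-t$, and hence a larger gap than those listed. The last two rows use the Kerdock codes, which have length $4^h$, distance $(4^h-2^h)/2$ and strength $5$~\cite{MS77}.

\begin{table}[ht]
\centering
\caption{Lower bounds on the gap for binary shares and given $(n,t)$.}
\label{tab:finite}
\begin{tabular}{rr|rr|rl}
\toprule
$n$&$t$&From \eqref{eq:baseline}&From \eqref{eq:bin1}&Attained&Code\\
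\midrule
15&4&6&7&7&Nordstrom--Robinson\\
23&6&9&11&11&Golay\\
63&4&30&33&33&Kerdock\\
255&4&126&133&133&Kerdock\\
\bottomrule
\end{tabular}
\end{table}

The improvement is largest for balanced thresholds, $t=n-r=\mu n$. Here Theorem~\ref{thm:curve} reads $1-\mu\ge V(\mu)-o(1)$. Solving for $\mu$ gives
\[
\frac gn\ge1-\frac{4(1-1/q)}{3+\sqrt{8/q}}-o(1)\quad(q\le5),\qquad\frac gn\ge\frac1{q-1}-o(1)\quad(q\ge6).
\]
Table~\ref{tab:asymptotic} shows the resulting values. For comparison, random binary linear codes attain $g/n\approx0.78$ with balanced thresholds.

\begin{table}[ht]
\centering
\caption{Asymptotic lower bounds on $g/n$, rounded down.}
\label{tab:asymptotic}
\begin{tabular}{l|cccccc}
\toprule
$q$&2&3&4&5&8&16\\
\midrule
Previous bound, any or balanced thresholds&0.333&0.200&0.142&0.111&0.066&0.032\\
New bound, any thresholds (tight)&0.500&0.333&0.250&0.200&0.125&0.062\\
New bound, balanced thresholds&0.600&0.424&0.320&0.249&0.142&0.066\\
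\bottomrule
\end{tabular}
\end{table}

For linear schemes with $\ell=o(n)$, the coefficient of $n$ in~\eqref{eq:cgr} is at most $1/q$. So the last row of Table~\ref{tab:asymptotic} improves on~\eqref{eq:cgr} even for such schemes. When $\ell$ is proportional to $n$, the bound~\eqref{eq:cgr} can be stronger than ours, which does not use the size of the secret.

Because sharings of one secret may be close, the results also cover degenerate quantum codes of CSS type. General LP bounds for quantum codes are given in~\cite{AL99}.

\begin{corollary}
Let $C_0\subsetneq C_1\subseteq\F_2^n$ be linear codes. Let $d_X$ and $d_Z$ be the minimum weights of $C_1\setminus C_0$ and $C_0^\perp\setminus C_1^\perp$. If $d_X,d_Z\ge2$, then
\[
d_X+d_Z\le\frac{n+5}2,\qquad\min\{d_X,d_Z\}\le\Big(\frac15+o(1)\Big)n.
\]
\end{corollary}

\begin{proof}
Take $c\in C_1\setminus C_0$, and let $P_0$ and $P_1$ be uniform on $C_0$ and $c+C_0$. Their supports are at distance at least $d_X$. Their Fourier coefficients agree outside $C_0^\perp\setminus C_1^\perp$, and hence at all weights below $d_Z$. So they form a $(d_Z-1,\,n-d_X+1)$-scheme, and Theorem~\ref{thm:binary} gives the first claim. The same pair is a balanced scheme with $t=n-r=\min\{d_X,d_Z\}-1$, which gives the second.
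\end{proof}

The first inequality is tight for the Steane code, the $15$-qubit Reed--Muller code and the $23$-qubit Golay code.

\section{Conclusion}\label{sec:conclusion}

Higher moments of the spectrum associated with the secret close the factor of nearly two in the known bounds on the threshold gap. They give the exact optimum for every alphabet size and all large $n\not\equiv1\pmod q$, and the asymptotic optimum for unequal alphabets. Neither linearity nor a long secret is needed.

Three questions are left open. First, for $n\equiv1\pmod q$ we determine $g^*(n,q)$ in general only to within one. Second, we do not determine the optimal gap for each prescribed value of $m/n$. For balanced binary schemes it lies between about $0.6n$ and $0.78n$. Third, our results do not improve~\eqref{eq:baseline} for exact threshold schemes, where $g=1$. For $t\approx n/2$, the smallest share alphabet of such a scheme remains between about $n/2$ and $n$.

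\end{document}
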